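\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{utheorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\We}{\mathrm{W}}
\newcommand{\rlp}[1]{{#1}^{\pitchfork}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

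\title{Induced model structures from a single colimit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Hackney--Rovelli criterion for left-inducing a model structure along a functor with adjoints on both sides. The factorizations are written down as one explicit colimit, so that no transfer theorem, limit theorem for accessible categories, or transfinite iteration is needed. The idempotency hypothesis is not used. When the adjoints are fully faithful, one pullback suffices and all presentability hypotheses can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Many model structures are obtained by pulling back a known one along a functor. When the fibrations are pulled back, the small object argument usually supplies the factorizations. When the cofibrations are pulled back, the factorizations are harder to come by, and one normally obtains them from a general existence theorem. The purpose of this paper is to construct them by hand, and thereby to simplify the proof of the main theorem of Hackney and Rovelli \cite{HR}.

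That theorem concerns a functor $F\colon\cN\to\cM$ into a model category, together with adjoints
\[ L\dashv F\dashv R \]
for which $FL\dashv FR$ is a Quillen adjunction. For cofibrantly generated $\cM$, Drummond-Cole and Hackney constructed the right-induced model structure on $\cN$, and they asked about the left-induced one \cite[Theorem 2.3, Remark 2.5]{DCH}. Hackney and Rovelli proved the following under the further assumption that the derived adjunctions are idempotent \cite[Theorem 1.13, Proposition 1.19]{HR}.

\begin{utheorem}[Theorem~\ref{main} and Proposition~\ref{fullyfaithful}]
Let $F\colon\cN\to\cM$ be a functor from a locally presentable category to an accessible model category, with adjoints $L\dashv F\dashv R$. If $FL$ is left Quillen, then the model structure on $\cN$ left-induced along $F$ exists, and both $L\dashv F$ and $F\dashv R$ are Quillen adjunctions. The condition on $FL$ is automatic if $L$ or $R$ is fully faithful.
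\end{utheorem}

Any proof has to supply an acyclicity condition and two factorizations. In \cite{HR}, acyclicity comes from the cylinder object argument of \cite{HKRS}, and this is where idempotency enters. It is known that one can instead transpose a lifting problem across $L\dashv F$, as Moser does for enriched diagram categories \cite[Theorem 4.4]{Moser}, and we do the same. For combinatorial $\cM$, the existence statement without idempotency is recorded by Doherty and Hackney \cite[Lemma 2.3]{DH}, who also credit Shulman. We therefore do not claim the removal of that hypothesis as new.

Once acyclicity is handled in this way, all of the difficulty lies in the factorizations, and it is this part that we simplify. The simplest earlier treatment that we know in the required generality is that of Garner, K\k{e}dziorek and Riehl \cite[Theorem 2.6]{GKR}, on which \cite{HR} also depends. They show that a category of \emph{cloven} maps is locally presentable by the Makkai--Par\'e limit theorem, obtain cofree cloven maps from an adjoint functor theorem, and transport these facts to $\cN$ by theorems of Joyal--Street and Bird on bilimits. They then turn the counit into a factorization, and build an algebra structure on its right half in order to solve lifting problems.

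In place of these steps we give a formula. A pullback defines an endofunctor $P$ of $X/\cN$ with a map $P\Rightarrow\id$, and we factor $X\to Y$ through
\[ Z=\colim\,\{\,A \mid A\to Y,\ A\text{ small and equipped with a section of }PA\to A\,\}. \]
The lifting property of $Z\to Y$ is checked with one pushout and one countable chain. The only facts we quote about locally presentable categories are the basic ones listed in \S\ref{conventions}.

The ingredients have precedents. Sections of $PA\to A$ are the transposes of the cleavages of \cite[\S2.2]{GKR}, and we also take from there the idea of extending a cleavage along a cofibration. The countable chain in Lemma~\ref{approximation} is a device going back to Ulmer; see \cite{Positselski}, and \cite[Appendices A and B]{Henry} for related results on coalgebras and weak factorization systems. The colimit has the shape of the first step of Garner's small object argument \cite{Garner}. Our contribution is the direct argument showing that this one step is already the required factorization.

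\section{The criterion and its proof}

\subsection{Adjoint strings and induced model structures}\label{conventions}

As in \cite{HR}, we require model categories to be bicomplete and to have functorial factorizations. A functor is \emph{accessible} if it preserves $\kappa$-filtered colimits for some regular cardinal $\kappa$. A model category is \emph{accessible} if it is locally presentable and its two factorizations can be given by accessible functors \cite[Definition 2.4]{GKR}. The accessible model categories of \cite{HKRS,HR} have this property. We write $\rlp{\cK}$ for the class of maps with the right lifting property against a class $\cK$.

\begin{defn}
An \emph{adjoint string} $L\dashv F\dashv R$ is a functor $F\colon\cN\to\cM$ with a chosen left adjoint $L$ and right adjoint $R$. If $\cM$ is a model category, a model structure on $\cN$ is \emph{left-induced} along $F$ if its cofibrations and weak equivalences are the preimages of those of $\cM$. It is \emph{right-induced} if the same holds for fibrations and weak equivalences.
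\end{defn}

\begin{thm}\label{main}
Let $L\dashv F\dashv R$ be an adjoint string in which $F\colon\cN\to\cM$ goes from a locally presentable category to an accessible model category. If $FL$ is left Quillen, then the left-induced model structure on $\cN$ exists, and both $L\dashv F$ and $F\dashv R$ are Quillen adjunctions.
\end{thm}

The proof occupies the rest of this section. We use the following facts from \cite[Chapter 1]{AR} about a locally $\kappa$-presentable category $\cC$. We call its $\kappa$-presentable objects \emph{small}.
\begin{enumerate}[label=(LP\arabic*),leftmargin=*]
\item\label{LP1} There is only a set of small objects up to isomorphism, and they are closed under colimits of size less than $\kappa$. For every object $B$, the diagram of all small objects over $B$ is $\kappa$-filtered and has colimit $B$.
\item\label{LP2} Each coslice $X/\cC$ is locally $\kappa$-presentable, and $\cC$ is locally $\kappa'$-presentable for every regular $\kappa'\geq\kappa$.
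\item\label{LP3} Pullbacks commute with $\kappa$-filtered colimits in $\cC$, and right adjoints between locally presentable categories are accessible.
\end{enumerate}

\subsection{A provisional factorization}

Let $F\colon\cN\to\cM$ be a functor between bicomplete categories, with right adjoint $R$ and unit $\eta\colon\id\Rightarrow RF$. Fix a functorial weak factorization system $(\cL,\cR)$ on $\cM$, and put
\[ \cK=F^{-1}\cL. \]
The class $\cK$ is stable under pushout, because $\cL$ is and $F$ preserves pushouts.

\begin{defn}\label{defP}
For $f\colon X\to Y$ in $\cN$, let $FX\xrightarrow{l}Ef\xrightarrow{r}FY$ be the $(\cL,\cR)$-factorization of $Ff$, and form the pullback
\[ \begin{tikzcd}
Pf \rar \dar["\pi_f"'] & REf \dar["Rr"] \\
Y \rar["\eta_Y"'] & RFY.
\end{tikzcd} \]
The map $f$ and the transpose of $l$ induce $e_f\colon X\to Pf$. This gives a functorial factorization $f=\pi_f e_f$ on $\cN$.
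\end{defn}

The map $e_f$ need not lie in $\cK$, but we do have the following.

\begin{lem}\label{pullback}
The map $\pi_f$ lies in $\rlp{\cK}$. If it has a section $s$ with $sf=e_f$, then $f$ lies in $\cK$.
\end{lem}

\begin{proof}
By adjunction $Rr$ lies in $\rlp{\cK}$, and hence so does its pullback $\pi_f$. Given $s$, the transpose $t\colon FY\to Ef$ of $Y\xrightarrow{s}Pf\to REf$ satisfies $t\circ Ff=l$ and $rt=\id$. Thus $Ff$ is a retract of $l\in\cL$.
\end{proof}

\subsection{Small coalgebras}\label{coalgebras}

In this subsection $\kappa$ is an uncountable regular cardinal, $\cC$ is a locally $\kappa$-presentable category, $P\colon\cC\to\cC$ is a functor preserving $\kappa$-filtered colimits, and $\pi\colon P\Rightarrow\id$ is a natural transformation.

\begin{defn}
A \emph{coalgebra} is an object $A$ of $\cC$ with a section $s_A\colon A\to PA$ of $\pi_A$. It is \emph{small} if $A$ is small in $\cC$. A \emph{coalgebra map} is a map $v\colon A\to B$ with $s_Bv=Pv\circ s_A$.
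\end{defn}

\begin{rmk}\label{colimits}
Colimits of coalgebras are computed in $\cC$. Indeed, if a diagram of coalgebras has colimit $Z$ in $\cC$, with injections $\iota_A$, then the equations $s_Z\iota_A=P\iota_A\circ s_A$ define a map $s_Z\colon Z\to PZ$. Restricting along the $\iota_A$ shows that $s_Z$ is a section of $\pi_Z$, and that a map from $Z$ to a coalgebra is a coalgebra map exactly when all of its restrictions are.
\end{rmk}

\begin{lem}\label{approximation}
Every coalgebra $B$ is the colimit in $\cC$ of the diagram of all small coalgebras equipped with a coalgebra map to $B$.
\end{lem}

\begin{proof}
Let $\cD'$ be the category indexing this diagram, whose morphisms are the coalgebra maps over $B$. Let $\cD$ be the category of all small objects of $\cC$ over $B$. We will prove the following.
\begin{itemize}
\item[$(*)$] Given $A\in\cD'$ and a map $g\colon A\to S$ in $\cD$, there are $A'\in\cD'$ and a map $S\to A'$ in $\cD$ such that the composite $A\to A'$ is a coalgebra map.
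\end{itemize}
Taking $A$ to be initial, $(*)$ shows that each $S\in\cD$ maps to some object of $\cD'$. Given two such maps $S\to A_1$ and $S\to A_2$, apply $(*)$ to $A_1\amalg A_2\to A_1\amalg_SA_2$ to obtain maps $A_1\to A'\leftarrow A_2$ in $\cD'$ that agree on $S$. Thus the forgetful functor $\cD'\to\cD$ is final, and the lemma follows from \ref{LP1}.

To prove $(*)$, we choose objects $u_n\colon S_n\to B$ of $\cD$ and maps $\sigma_n\colon S_n\to PS_{n+1}$ such that, writing $t_n=\pi\sigma_n\colon S_n\to S_{n+1}$, we have
\begin{align}
Pu_{n+1}\circ\sigma_n&=s_Bu_n && (n\geq0),\label{one}\\
\sigma_nt_{n-1}&=Pt_n\circ\sigma_{n-1} && (n\geq1).\label{two}
\end{align}
Note that composing \eqref{one} with $\pi_B$ gives $u_{n+1}t_n=u_n$. Start with $S_0=A$, $S_1=S$ and $\sigma_0=Pg\circ s_A$, so that $t_0=g$.

Let $n\geq1$. The object $PB$ is the $\kappa$-filtered colimit of the $PT$ for $T\in\cD$. As $S_n$ is small, $s_Bu_n$ factors through one of these, which provides $S_{n+1}$ and $\sigma_n$ satisfying \eqref{one}. Both sides of \eqref{two} become $s_Bu_{n-1}$ when composed with $Pu_{n+1}$. As $S_{n-1}$ is small, they already become equal when composed with $Pm$ for some $m\colon S_{n+1}\to T$ in $\cD$. After replacing $S_{n+1}$, $\sigma_n$, $t_n$ by $T$, $Pm\circ\sigma_n$, $mt_n$, both equations hold.

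Let $A'$ be the colimit of the chain of maps $t_n$, with injections $c_n\colon S_n\to A'$. It is small because $\kappa$ is uncountable. By \eqref{two}, the equations
\[ s_{A'}c_n=Pc_{n+1}\circ\sigma_n \]
define a map $s_{A'}\colon A'\to PA'$. This is a section, since $\pi s_{A'}c_n=c_{n+1}t_n=c_n$. The map $A'\to B$ induced by the $u_n$ is a coalgebra map by \eqref{one}. Finally, $c_0=c_1g$ is a coalgebra map, since $s_{A'}c_0=Pc_1\circ Pg\circ s_A$.
\end{proof}

\subsection{The induced factorizations and the model structure}

We return to the setting of Definition~\ref{defP}.

\begin{prop}\label{factorization}
Suppose that $\cM$ and $\cN$ are locally presentable and that the $(\cL,\cR)$-factorization is accessible. Then the maps of $\cN$ factor functorially as a map in $\cK$ followed by a map in $\rlp{\cK}$.
\end{prop}

\begin{proof}
By \ref{LP2} and \ref{LP3}, there is an uncountable regular $\kappa$ such that $\cN$ is locally $\kappa$-presentable and $f\mapsto Pf$ preserves $\kappa$-filtered colimits. For each $X$, the assignment $(h\colon X\to A)\mapsto(e_h\colon X\to Ph)$ is an endofunctor of $X/\cN$, which we write as $A\mapsto PA$. It comes with $\pi\colon P\Rightarrow\id$. Since filtered colimits in $X/\cN$ are computed in $\cN$, we may apply \S\ref{coalgebras} with $\cC=X/\cN$.

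\emph{The factorization.} Given $f\colon X\to Y$, let $\cI_f$ be the essentially small category of pairs $(A,y)$, where $A$ is a small coalgebra in $X/\cN$ and $y\colon A\to Y$ is any map under $X$. Its morphisms are the coalgebra maps over $Y$. Form the colimit
\[ Z_f=\colim_{(A,y)\in\cI_f}A \]
in $X/\cN$, with injections $\iota_{A,y}$. We obtain a factorization $X\xrightarrow{i}Z_f\xrightarrow{p}Y$ of $f$ with $p\iota_{A,y}=y$. By Remark~\ref{colimits}, $Z=Z_f$ is a coalgebra, so $i\in\cK$ by Lemma~\ref{pullback}.

\emph{The lifting property.} Consider a lifting problem of $j\in\cK$ against $p$. Pushing out $j$ along the top map gives $k\colon Z\to B$ in $\cK$ and $q\colon B\to Y$ with $qk=p$. It suffices to find $\rho\colon B\to Z$ with $\rho k=\id$ and $p\rho=q$. Regard $B$ as an object under $X$ via $ki$. By Lemma~\ref{pullback}, there is a lift in the square
\[ \begin{tikzcd}[column sep=large]
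Z \rar["Pk\circ s_Z"] \dar["k"'] & PB \dar["\pi_B"] \\
B \rar["\id"'] \ar[ur,dashed,"s_B"] & B.
\end{tikzcd} \]
This makes $B$ a coalgebra and $k$ a coalgebra map. By Lemma~\ref{approximation}, we may define $\rho$ by requiring
\[ \rho v=\iota_{A,qv} \]
for every coalgebra map $v\colon A\to B$ with $A$ small. Then $p\rho v=qv$ for all such $v$, so $p\rho=q$. Taking $v=k\iota_{A,y}$, for which $qv=y$, gives $\rho k\iota_{A,y}=\iota_{A,y}$. Hence $\rho k=\id$.

\emph{Functoriality.} Let $(a,b)$ be a commutative square from $f$ to $f'\colon X'\to Y'$. The functor $a_!=X'\amalg_X(-)$ preserves small objects, since its right adjoint preserves filtered colimits. Let $g\colon A\to a_!A$ be the canonical map. If $A$ is a coalgebra, then $P(a,g)\circ s_A$ extends uniquely along $g$ to a map $a_!A\to P(a_!A)$ under $X'$. Restriction along $g$ shows that this is a coalgebra structure, and that $a_!$ preserves coalgebra maps. So we have a functor $\cI_f\to\cI_{f'}$, and the composites $A\to a_!A\to Z_{f'}$ induce a map $Z_f\to Z_{f'}$ compatible with $a$ and $b$. These maps respect identities and composition, because the canonical isomorphisms $\id_!A\cong A$ and $a'_!a_!A\cong(a'a)_!A$ are coalgebra maps, by the uniqueness just noted.
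\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Cof$ and $\We$ be the preimages under $F$ of the cofibrations and weak equivalences of $\cM$, and put $\Fib=\rlp{(\Cof\cap\We)}$. These classes are closed under retracts, and $\We$ has the two-out-of-three property. Applying Proposition~\ref{factorization} to the two weak factorization systems of $\cM$ gives functorial factorizations of types $(\Cof\cap\We,\Fib)$ and $(\Cof,\rlp{\Cof})$. To obtain a model structure, it remains to show that $\rlp{\Cof}=\Fib\cap\We$.

Let $p\in\rlp{\Cof}$. Clearly $p\in\Fib$. If $j$ is a cofibration of $\cM$, then so is $FLj$, which means that $Lj\in\Cof$. Thus $p$ lifts against $Lj$, and so $Fp$ lifts against $j$. Hence $Fp$ is an acyclic fibration, and $p\in\We$.

Conversely, factor $f\in\Fib\cap\We$ as $pi$ with $i\in\Cof$ and $p\in\rlp{\Cof}\subseteq\We$. Then $i\in\Cof\cap\We$, so $f$ lifts against $i$. Therefore $f$ is a retract of $p$, and lies in $\rlp{\Cof}$.

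By the definition of $\Cof$ and $\We$, the functor $F$ is left Quillen, and $L$ is left Quillen because $FL$ is.
\end{proof}

\begin{rmk}
Assuming idempotency would not remove the factorization problem. Any accessible weak factorization system $(\cL,\cR)$ becomes an accessible model structure if all maps are declared to be weak equivalences, and then the idempotency hypothesis of \cite{HR} is vacuous. So their theorem already implies Proposition~\ref{factorization} for every adjoint string in which $FL$ preserves $\cL$. This includes the restriction $\cM^{\cJ}\to\cM^{\ob\cJ}$ for any small category $\cJ$, and hence the existence of injective factorizations of diagrams.
\end{rmk}

\section{Fully faithful strings}

The induced model structures of \cite{HR} on cubical sets, prederivators, marked simplicial sets and bisimplicial sets all come from strings whose outer functors are fully faithful. In this case the provisional factorization needs no correction. The argument is in the spirit of the lifting of weak factorization systems along bifibrations \cite{Stanculescu}.

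\begin{prop}\label{fullyfaithful}
Let $L\dashv F\dashv R$ be an adjoint string in which $F\colon\cN\to\cM$ goes from a bicomplete category to an arbitrary model category, and suppose that $L$ or $R$ is fully faithful. Then $FL$ is left Quillen, and the left-induced and right-induced model structures on $\cN$ exist. For each of them, $L\dashv F$ and $F\dashv R$ are Quillen adjunctions.
\end{prop}

\begin{proof}
The unit $\id\Rightarrow FL$ and the counit $FR\Rightarrow\id$ are conjugate under $FL\dashv FR$. One of them is invertible, so both are. In particular, $FL$ is left Quillen, and $F\eta$ is invertible by a triangle identity.

Being a right adjoint, $F$ preserves the pullback of Definition~\ref{defP}. Hence $FPf\cong FREf\cong Ef$, and this isomorphism identifies $Fe_f$ with $l$. So $e_f\in\cK$, while $\pi_f\in\rlp{\cK}$ by Lemma~\ref{pullback}. The proof of Theorem~\ref{main} now applies, with the factorization $f=\pi_fe_f$ in place of Proposition~\ref{factorization}. The hypotheses are self-dual, so passing to opposite categories gives the right-induced model structure.
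\end{proof}

\begin{rmk}
The idempotency condition of \cite{HR} does hold in this case, as stated there. Since $F$ preserves all weak equivalences, the derived unit of $L\dashv F$ at a cofibrant object $A$ is represented by the isomorphism $A\to FLA$. The derived string is therefore fully faithful, and in particular idempotent.
\end{rmk}

\end{document}
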